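\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{paralist}

\newcommand{\N}{\mathbb N}
\newcommand{\INC}{\mathrm{INC}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\mc}{\mathcal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\numberwithin{equation}{section}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Inclusions that cannot be enumerated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Friedberg listed the r.e.\ sets in such a way that equality between
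them is decidable. Kummer asked whether they can be listed in such a way
that inclusion between them is r.e. We show that they cannot.
The inclusion problem is never co-r.e.\ either, although for a suitable
numbering it is the union of an r.e.\ set and a co-r.e.\ set.
For the left-r.e.\ sets, the inclusion problem of every universal
numbering has the degree of $K'$, the jump of the halting problem; this
answers a question of Stephan and Teutsch. Indeed, an oracle computes an
isomorphic copy of the left-r.e.\ sets under inclusion iff it computes $K'$.
Finally, we answer a question of Figueira, Miller and Nies by showing that
Chaitin's $\Omega$ has no infinite co-r.e.\ indifferent set.
\end{abstract}

\section{Introduction}

\noindent
How much a program reveals about the set it enumerates depends on the
programming language. In an acceptable numbering, Rice's Theorem
\cite{Ric53} makes every nontrivial property of r.e.\ sets undecidable, and
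both equality and inclusion are $\Pi^0_2$-complete. In 1958, Friedberg
\cite{Fri58} showed that the difficulty of equality is entirely due to the
numbering: the r.e.\ sets can be listed effectively without repetition.
It is therefore natural to ask which decision problems remain hard however
the r.e.\ sets are listed. Jain, Stephan and Teutsch \cite{JST11} studied
a range of index sets from this point of view.

After equality, the most basic relation between sets is inclusion. Kummer
found a numbering of all r.e.\ sets in which the halting problem $K$ decides
inclusion, and he asked whether inclusion can even be made r.e. His
result and his question are recorded by Stephan and Teutsch
\cite[Section~7]{ST14}. A positive answer would provide a programming
language for all r.e.\ sets together with a sound and complete proof system
for the inclusions between its programs. Our main result is that no such
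language exists (Theorem~\ref{thm:main}). The result is close to
optimal, as inclusion can be the union of an r.e.\ set and a co-r.e.\ set
(Theorem~\ref{thm:upper}). It cannot be co-r.e., nor can its degree lie
strictly below that of $K$ (Theorem~\ref{thm:lower}).

The left-r.e.\ sets can also be listed without repetition, as Brodhead and
Kjos-Hanssen \cite{BK09} showed in the setting of reals. Stephan and Teutsch
\cite[Theorem~7.1]{ST14} proved that the inclusion problem of a universal
left-r.e.\ numbering is never r.e.\ and always computes $K$. Their argument
uses a left-r.e.\ set whose odd half is the complement of $K$, a device which
is unavailable for r.e.\ sets. They asked whether the left-r.e.\ inclusion
problem can be Turing equivalent to $K$, and whether it can be left-r.e.\
\cite[Question~7.2]{ST14}. Both answers are negative: its degree is always
that of $K'$ (Corollary~\ref{cor:leftre}). The reason is that solvability of
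finite systems of inclusions between left-r.e.\ sets, with finitely many fixed
constants, is $\Sigma^0_3$-complete (Theorem~\ref{thm:systems}). So the
complexity is present in every isomorphic copy of the ordering. By contrast,
the ordering of the r.e.\ sets does have an r.e.\ presentation
(Proposition~\ref{prop:abstract}), and Kummer's question cannot be settled
from the isomorphism type alone.

We shall also solve the other open problem discussed in \cite{ST14}.
Figueira, Miller and Nies \cite{FMN09} showed that every Martin-L\"of random
set has infinitely many positions at which it can be changed at will without
losing its randomness. They asked whether, for Chaitin's $\Omega$, these
positions can form a co-r.e.\ set. They cannot; writing zeros at all of them
already destroys randomness (Theorem~\ref{thm:omega}).

\begin{nota}
Sets of natural numbers are identified with their characteristic sequences.
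We write $X \restr n$ both for the string $X(0)\ldots X(n-1)$ and for the
set $X \cap \{0,\ldots,n-1\}$. The relation $X \subseteq^* Y$ holds iff $X-Y$
is finite, and $X \leq_\lex Y$ holds iff the two sets are equal or the first
number on which they differ is in $Y$. A set is \emph{left-r.e.}\ iff it is the
pointwise limit of a uniformly recursive sequence
$X_0 \leq_\lex X_1 \leq_\lex \cdots$. Left-r.e.\ sets are $K$-recursive and
their finite variants are left-r.e. Tuples are coded recursively, with the
code at least as large as each entry. Unexplained notions can be found in the
books of Soare \cite{Soa87} and Downey and Hirschfeldt \cite{DH10}.
\end{nota}

\begin{defn}
A \emph{universal r.e.\ numbering} is a uniformly r.e.\ sequence
$W_0,W_1,\ldots$ in which every r.e.\ set occurs. A \emph{universal left-r.e.\
numbering} is a sequence $\alpha_0,\alpha_1,\ldots$ of all left-r.e.\ sets
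whose approximations $\alpha_{e,s}$ are recursive uniformly in $e$ and $s$. The
\emph{inclusion problem} of any sequence $\beta$ of sets is
\[
  \INC_\beta = \{\pair{i,j} : \beta_i \subseteq \beta_j\}.
\]
\end{defn}

\noindent
Repetitions are permitted, and universal numberings need not be acceptable.

\section{Inclusion between r.e.\ sets cannot be enumerated}

\noindent
From an enumeration of the inclusion problem we shall build an r.e.\ set $A$
and numbers $y_0,y_1,\ldots$ outside $A$ such that
$B = A \cup \{y_0,y_1,\ldots\}$ is r.e.\ but has no index. The idea is to watch
the least index of a set lying between $A \cup \{y_0,\ldots,y_m\}$ and $B$. If
this index grows strictly with $m$, then $B$ is missing from the numbering.
Whenever it fails to grow from $m$ to $m+1$, we throw $y_m$ into $A$ and let
$y_{m+1}$ take its place. Should this go on forever at one place, a certain
inclusion becomes true, and its enumeration forces a move at the preceding place.

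This plan is circular, since it needs indices for $A$ and $B$, and the Recursion
Theorem does not supply indices in the given numbering. We simply guess the
index of $A$. As for $B$, we write it as $U \cap V$ with $U$ fixed in advance,
and we make the search for an index of $V$ part of the quantity being minimised.
Two ingredients go back to Friedberg \cite{Fri58}: the way of moving markers is
that of his maximal set construction, and the use of the nonrecursiveness of
$U$ is that of his splitting theorem.

\begin{thm} \label{thm:main}
No universal r.e.\ numbering has an r.e.\ inclusion problem.
\end{thm}

\begin{proof}
Suppose that $W$ is a universal r.e.\ numbering and that $\INC_W$ is r.e. Write
$i \preceq_s j$ if $\pair{i,j}$ is among the finitely many pairs enumerated into
$\INC_W$ by stage $s$. Choose uniformly recursive enumerations with
$W_{i,s} \subseteq \{0,\ldots,s-1\}$ and
\begin{equation} \label{eq:respect}
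  i \preceq_s j \implies W_{i,s} \subseteq W_{j,s}.
\end{equation}
To arrange this, copy the elements along all chains of enumerated inclusions
at each stage; the limits are unaffected.

Let $U = \{\pair{c,r,x} : c,r \in \N,\ x \in K\}$ and fix $u$ with $W_u = U$.
Fix an enumeration $U_0,U_1,\ldots$ of $U$ which starts from $\emptyset$ and adds
one element per stage. The \emph{columns} $R_{c,r} = \{\pair{c,r,x} : x \in \N\}$
are disjoint and recursive, and each meets $U$ in a nonrecursive set. We
enumerate a set $A \subseteq U$, with $A_s$ denoting the part enumerated
before stage $s$.

\step{Construction.}
Each number $c$ represents the guess that $W_c = A$. At stage $s$, the column
of $c$ is $R_{c,r}$, where $r$ is the last earlier stage at which some $d<c$ was
active, or $0$ if there is no such stage. Call $c$ \emph{eligible} if
\begin{equation} \label{eq:eligible}
  W_{c,s} \cap R_{c,r} \subseteq A_s
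  \quad\text{and}\quad
  W_{c,s} \restr n = A_s \restr n,
\end{equation}
where $n$ is the number of earlier stages at which $c$ was active. The least
eligible $c \leq s$ is \emph{active} at stage $s$. If there is none, nothing happens.

Let $c$ be active and let $R$ be its column. A pair $(p,i)$ with $p \in \N$ and
$i \in \N \cup \{\infty\}$ \emph{covers} a finite set $F$ at stage $s$ if
\begin{enumerate}[\scshape (i)]
\item $c \preceq_s p$ and $F \subseteq W_{p,s} \subseteq A_s \cup R$, and
\item either $i=\infty$, or else $c \preceq_s i$, $i \preceq_s p$,
  $i \preceq_s u$ and $F \subseteq W_{i,s}$.
\end{enumerate}
The \emph{rank} $\rho_s(F)$ is the lexicographically least pair covering $F$,
or $(\infty,\infty)$ if there is none. It can be computed because $\preceq_s$ is
finite. Ranks are well-ordered, and $F \subseteq G$ implies
$\rho_s(F) \leq \rho_s(G)$. A rank is \emph{proper} if both of its coordinates
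are finite.

List the \emph{live} numbers, that is, the elements of $(U_s \cap R) - A_s$, as
$y_0,y_1,\ldots$ in the order in which they entered $U$. Put
$F_m = \{y_0,\ldots,y_{m-1}\}$. For $n>m$, say that $y_n$ \emph{challenges} $y_m$ if
\[
  \rho_s(F_m \cup \{y_n\}) < \rho_s(F_m \cup \{y_m\}),
\]
or if these two ranks are equal and proper. If some live number is challenged,
take the least $m$ such that $y_m$ is challenged, and take the first of its
challengers $y_n$ for which $\rho_s(F_m \cup \{y_n\})$ is least. Enumerate
$y_m,\ldots,y_{n-1}$ into $A$, so that $y_n$ moves to place $m$. This ends stage $s$.

\step{Claim 1. Some guess $c$ is active infinitely often, and $W_c=A$ for each
such $c$.}

The second assertion follows from the growing agreement in
\eqref{eq:eligible}. For the first, let $W_d=A$ and suppose that every
$c \leq d$ is active only finitely often. Then the column of $d$ settles. No other
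guess enumerates numbers from this column, so $A_s$ and $A$ agree on it for
large $s$. The length of agreement required of $d$ also settles. Hence $d$ is
eligible at all large stages, and at each of them some $c \leq d$ is active.
This contradiction proves the claim.

\medskip
Fix the least $c$ which is active infinitely often, let $R$ be its final column
and put $V = A \cup R$. Fix $v$ with $W_v=V$. A \emph{$c$-stage} is a stage at
which $c$ is active and which comes after all activity of smaller guesses.
Following a $c$-stage $s$, larger guesses use only columns all of whose elements
are at least $s$. Thus no number below $s$ and outside $R$ enters $A$ from stage
$s$ on, and so at every $c$-stage $s$ we have
\begin{equation} \label{eq:visible}
  W_{p,s} \subseteq A_s \cup R \iff W_{p,s} \subseteq V.
\end{equation}
From now on, ranks and live numbers refer to $c$-stages.

\step{Claim 2. For finite $F \subseteq U \cap R$, the rank $\rho_s(F)$ settles on
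a proper pair $\rho(F)=(p,i)$. Here $p$ is least with
$A \cup F \subseteq W_p \subseteq V$, and $i$ is least with
$A \cup F \subseteq W_i \subseteq W_p \cap U$.}

These two indices exist because $A \cup F$ is r.e. By \eqref{eq:visible} and
$W_c=A$, the truth values of (\textsc{i}) and (\textsc{ii}) for any fixed finite
indices converge to those of the two stated conditions. Eventually, then,
$(p,i)$ covers $F$, condition (\textsc{i}) fails for all $p'<p$, and condition
(\textsc{ii}) fails for all $(p,i')$ with $i'<i$. This proves the claim.

\step{Claim 3. For every $m$, the live number $y_m$ is eventually defined and constant.}

Suppose that $m$ is the least counterexample, and let $F$ be the final value of
$F_m$. Once the first $m$ places have settled, none of their occupants is
challenged again. Since $U \cap R$ is infinite, place $m$ is eventually filled,
and it then stays filled. So its occupant is challenged infinitely often. On
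each such occasion the oldest live number outside $F$ enters $A$. Therefore all
of $(U \cap R)-F$ enters $A$, that is,
\begin{equation} \label{eq:collapse}
  U \cap V = A \cup F.
\end{equation}

Choose a $c$-stage $s_0$ by which the first $m$ places have settled, such that
$c \preceq_{s_0} v$ and $F \subseteq W_{v,s_0}$, and such that
$W_{p,s_0} \not\subseteq V$ for every $p \leq v$ with $W_p \not\subseteq V$. By
\eqref{eq:visible}, a pair with first coordinate at most $v$ which covers a set
at a $c$-stage $s \geq s_0$ covers it at all later $c$-stages.

Some $z \in R$ enters $U$ at a stage $t>s_0$ with $z \in W_{v,t}$. For otherwise
we could decide $U \cap R$: given $z \in R$, we find $t \geq s_0$ with
$z \in W_{v,t}$ and check whether $z \in U_t$. Take such a $z$ and $t$. At the first
$c$-stage $s_1 \geq t$, the number $z$ is live, it is not in $F$, and
$(v,\infty)$ covers $F \cup \{z\}$.

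For a $c$-stage $s \geq s_1$, let $y(s)$ be the occupant of place $m$ at the
beginning of that stage, and let $s^+$ be the next $c$-stage. By construction,
$y(s^+)$ minimises $\rho_s(F \cup \{y\})$ over the numbers $y \notin F$ which are
live at stage $s$. For $s=s_1$ this minimum is at most $(v,\infty)$. As covers of
this size persist, induction gives
\[
  \rho_{s^+}(F \cup \{y(s^+)\})
  \ \leq\ \rho_s(F \cup \{y(s^+)\})
  \ \leq\ \min\{\rho_s(F \cup \{y(s)\}),\,(v,\infty)\}
\]
for all $c$-stages $s \geq s_1$. Hence $\rho_s(F \cup \{y(s)\})$ settles on some
pair $(p,i)$. The challenges continue although the rank no longer drops, so this
pair is proper. By (\textsc{i}), (\textsc{ii}) and \eqref{eq:collapse},
\[
  W_i \subseteq U \cap W_p \subseteq U \cap V = A \cup F,
\]
and yet $y(s) \in W_{i,s}$ at all large $c$-stages $s$.

If $m=0$, then $W_i \subseteq W_c$ and so $i \preceq_s c$ for large $s$. By
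\eqref{eq:respect} the live number $y(s)$ belongs to $W_{c,s}$, which contradicts
\eqref{eq:eligible}.

If $m>0$, let $\rho(F)=(q,j)$. Then $W_i \subseteq A \cup F \subseteq W_j
\subseteq W_q$, so $i \preceq_s j \preceq_s q$ for large $s$. By
\eqref{eq:respect}, the pair $(q,j)$ covers $F \cup \{y(s)\}$ at all large
$c$-stages, whence
\[
  \rho_s(F_{m-1} \cup \{y(s)\}) \leq (q,j) = \rho_s(F_{m-1} \cup \{y_{m-1}\}).
\]
As $(q,j)$ is proper, $y(s)$ challenges $y_{m-1}$. This contradiction proves the claim.

\step{Conclusion.}
Let $y_m$ and $F_m$ now denote the final values. An element of $(U \cap R)-A$
stays live forever and can only move to earlier places, so
\[
  U \cap V = A \cup \{y_0,y_1,\ldots\}.
\]
This set is r.e.; let $w$ be an index for it. Write $\rho(F_m)=(p_m,i_m)$. By
Claim~2 the sequence $p_m$ is nondecreasing and bounded by $v$. Its final value
$p$ satisfies $U \cap V \subseteq W_p$. Once $p_m=p$, Claim~2 shows that the
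sequence $i_m$ is nondecreasing and bounded by $w$. Thus
$\rho(F_{m+2})=\rho(F_{m+1})$ for some $m$. At all large $c$-stages,
\[
  \rho_s(F_m \cup \{y_{m+1}\}) \leq \rho_s(F_{m+2}) = \rho_s(F_m \cup \{y_m\}),
\]
and the last rank is proper. So $y_{m+1}$ challenges $y_m$, and one of
$y_0,\ldots,y_m$ enters $A$, contrary to Claim~3.
\end{proof}

\noindent
The theorem applies in particular to the domains of any numbering of all
partial-recursive functions. It also applies to their graphs.

\begin{cor}
There is no numbering $\psi$ of all partial-recursive functions for which
$\{\pair{i,j} : \psi_j \text{ extends } \psi_i\}$ is r.e.
\end{cor}

\begin{proof}
Otherwise one could enumerate the $\psi$-indices of the restrictions of the
constant function $0$. The domains of these functions would form a universal
r.e.\ numbering with an r.e.\ inclusion problem.
\end{proof}

\section{How simple inclusion can be made}

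\noindent
We now show that the second level of the difference hierarchy is the lowest
one containing an inclusion problem. The remaining lower bounds are much easier
than Theorem~\ref{thm:main}. They use the following standard fact, see
\cite[Lemma~2.2]{ST14}; the non-elements of a set are counted from $0$.

\begin{lemma} \label{lem:sparse}
For each $K$-recursive function $h$ there is a coinfinite r.e.\ set whose
$k$-th non-element exceeds $h(k)$ for every $k$.
\end{lemma}

\begin{thm} \label{thm:lower}
For every universal r.e.\ numbering $W$,
\begin{enumerate}[\scshape (i)]
\item $\INC_W$ is not co-r.e., and
\item if $\INC_W \leq_\T K$ then $\INC_W \equiv_\T K$.
\end{enumerate}
\end{thm}

\begin{proof}
For part~(\textsc{i}), take a $K$-recursive function $f$ with $W_{f(x)}=\{x\}$ and
a recursive approximation $f_s$ to it. The set $W_i$ is coinfinite iff
\[
  (\forall n,t)\,(\exists s>t)\,(\exists j)\,
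  [\,W_j \not\subseteq W_i \ \wedge\ (\forall x<n)\ W_{f_s(x)} \not\subseteq W_j\,].
\]
If $\INC_W$ is co-r.e., this condition is $\Pi^0_2$. Then there are uniformly
r.e.\ sets $V_i$ such that $V_i=W_i$ when $W_i$ is coinfinite and $V_i$ is finite
otherwise. Let $h(k)$ be the largest of the $k$-th non-elements of
$V_0,\ldots,V_k$. Lemma~\ref{lem:sparse} gives a coinfinite r.e.\ set different
from every $V_i$, which is impossible.

For part~(\textsc{ii}), let $g(i,k)$ be the least $n$ for which there are
$j_0,\ldots,j_k \leq n$ with
$W_i \subsetneq W_{j_0} \subsetneq \cdots \subsetneq W_{j_k}$. The function $g$ is
partial-recursive in $\INC_W$, and $g(i,k)$ is defined iff $W_i$ has a $k$-th
non-element. Let $m(k)$ be the first stage by which $K \restr k$ has been
enumerated. Let $h(k)$ be the largest of the $k$-th non-elements of those $W_i$
with $i \leq k$ and $g(i,k) \leq m(k)$, or $0$ if there is no such $i$. If
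$\INC_W \leq_\T K$, then $h$ is $K$-recursive. An index $i$ of the set given by
Lemma~\ref{lem:sparse} then has $g(i,k)$ defined and greater than $m(k)$ for all
$k \geq i$. Hence $K \leq_\T \INC_W$.
\end{proof}

\noindent
The next theorem sharpens Kummer's $K$-recursive upper bound. The sharpening is
in the last paragraph of the proof. The part before it essentially reproves
Kummer's result and is included for completeness.

\begin{thm} \label{thm:upper}
There is a universal r.e.\ numbering whose inclusion problem is the union of an
r.e.\ set and a co-r.e.\ set.
\end{thm}

\begin{proof}
Let $E_0,E_1,\ldots$ be an acceptable numbering of the r.e.\ sets. With oracle
$K$ we compute $E$-indices of distinct sets $C_0=\N,C_1,C_2,\ldots$ such that
$\mc P_N=\{C_0,\ldots,C_{N-1}\}$ satisfies
\begin{equation} \label{eq:faithful}
  X \restr N \subseteq Y \restr N \implies X \subseteq Y
  \qquad (X,Y \in \mc P_N).
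\end{equation}
At step $N \geq 1$, take the least $n$ such that $\sigma=E_n \restr N$ differs from
$X \restr N$ for all $X \in \mc P_N$; it exists as $N<2^N$. Start with $D=E_n$ and
treat $i=n-1,\ldots,0$ in this order. If $E_i \restr N \subseteq \sigma$, replace
$D$ by $D \cup E_i$; if $\sigma \subseteq E_i \restr N$, replace $D$ by
$D \cap E_i$. By the choice of $n$, at most one case applies. Now put
\begin{gather*}
  \mc L = \{X \in \mc P_N : X \restr N \subseteq \sigma\}, \qquad
  \mc U = \{X \in \mc P_N : \sigma \subseteq X \restr N\}, \\
  C_N = \Bigl(D \cup \bigcup \mc L\Bigr) \cap \bigcap \mc U.
\end{gather*}
Then $C_N \restr N=\sigma$, and \eqref{eq:faithful} gives
$\bigcup \mc L \subseteq C_N \subseteq \bigcap \mc U$. So \eqref{eq:faithful} holds
for $N+1$.

Suppose that $i$ is least such that $E_i$ is never listed, and let $\mc P_{N_0}$
contain $E_0,\ldots,E_{i-1}$. At a step $N \geq N_0$ we have $n \geq i$. The
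treatment of the numbers below $i$ changes $D$ only inside $\bigcup \mc L$ or outside
$\bigcap \mc U$. So in the definition of $C_N$ we may replace $D$ by its value $D'$
before these numbers are treated. Note that $E_i \restr N \subseteq \sigma$ implies
$E_i \subseteq D'$ and that $\sigma \subseteq E_i \restr N$ implies $D' \subseteq E_i$.

Choose $M \geq N_0$ so large that all $X \in \mc P_{N_0}$ satisfy
\begin{equation} \label{eq:type}
  E_i \restr M \subseteq X \Rightarrow E_i \subseteq X
  \quad\text{and}\quad
  X \restr M \subseteq E_i \Rightarrow X \subseteq E_i.
\end{equation}
By induction, \eqref{eq:type} also holds for $X=C_N$ when $N_0 \leq N<M$. Indeed, if
$E_i \restr M \subseteq C_N$, then $E_i$ is contained in $D'$ and, by the induction
hypothesis, in every member of $\mc U$; so $E_i \subseteq C_N$. If
$C_N \restr M \subseteq E_i$, then $E_i$ contains $D'$ and every member of $\mc L$;
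so $C_N \subseteq E_i$. Thus \eqref{eq:type} holds throughout $\mc P_M$. As
$E_i \notin \mc P_M$, step $M$ chooses $n=i$ and produces $C_M=E_i$, a contradiction.
Hence every r.e.\ set is listed.

Let $d(e)$ consist of the computed index of $C_e$ and the table of inclusions among
$C_0,\ldots,C_e$. By \eqref{eq:faithful}, $d$ is $K$-recursive; let $d_s$ be a
recursive approximation. Call $\pair{e,t}$ \emph{spoilt} if $d_s(e) \neq d_t(e)$ for
some $s>t$. Let $W_{\pair{e,t}}$ follow the index in $d_t(e)$, and let it become $\N$
if $\pair{e,t}$ turns out to be spoilt. If $\pair{e,t}$ is not spoilt then
$W_{\pair{e,t}}=C_e$, so $W$ is universal. Moreover
$W_{\pair{e,t}} \subseteq W_{\pair{e',t'}}$ iff one of the following holds:
\begin{itemize}
\item $e'=0$ or $\pair{e',t'}$ is spoilt;
\item neither index is spoilt, and $C_e \subseteq C_{e'}$ is recorded in $d_t(e)$
  (if $e \geq e'$) or in $d_{t'}(e')$ (if $e<e'$).
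\end{itemize}
The first condition is r.e.\ and the second is co-r.e.
\end{proof}

\noindent
Theorem~\ref{thm:main} depends on being able to enumerate the elements of a set
from its index. If one keeps only the ordering, the obstacle disappears.

\begin{prop} \label{prop:abstract}
There is an r.e.\ preorder on $\N$ whose quotient is isomorphic to the r.e.\ sets
under inclusion.
\end{prop}

\begin{proof}
Order $\N$ by the $K$-recursive relation $C_e \subseteq C_{e'}$ from the last proof.
Finitely many sets generate a finite lattice. So $K$ can find finite suborders
$Q_0=\{0\} \subseteq Q_1 \subseteq \cdots$ with union $\N$, each of which is a
lattice in its own ordering. Approximate this sequence recursively by finite chains
of finite lattices which start with $Q_0$, each lattice being a suborder of the next.

At every stage, create a new name with \emph{level} $n$ and \emph{value} $x$ for each
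$Q_n$ in the current chain and each $x \in Q_n$. When the chain is revised, let $m$ be
greatest such that $Q_0,\ldots,Q_m$ are retained. Give each name of level above $m$
the level $m$, and replace its value $x$ by the join in $Q_m$ of the elements of $Q_m$
below $x$ in the old ordering. This map preserves order and fixes $Q_m$. Enumerate
$a \leq b$ whenever the value of the name $a$ is at most that of $b$; this relation
between the values then persists. Levels only decrease, so each name settles on an
element of a correctly approximated $Q_n$. Every element is the final value of some
name, and the final values give the isomorphism.
\end{proof}

\section{Inclusion between left-r.e.\ sets}

\noindent
A left-r.e.\ approximation can give up an element only by acquiring a smaller one.
We use this to pass a signal along a zigzag of inclusions
\begin{equation} \label{eq:zigzag}
  L_1 \subseteq H_1 \supseteq L_2 \subseteq H_2 \supseteq \cdots
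  \subseteq H_{k-1} \supseteq L_k \qquad (k \geq 2).
\end{equation}
The signal reaches $L_n$ at time $n$. Its time of arrival at the far end therefore
reveals $k$, although the bounds imposed on the variables repeat with period three.

We begin with a finite version. Compare finite sets of \emph{digits} by letting
$X \leq Y$ iff $\sum_{a \in X} 2^a \leq \sum_{a \in Y} 2^a$, and put
$N_j=\{0,\ldots,2j+6\}$. The \emph{bounds at time $t \geq 0$} are as follows. For
$L_n$, take $j \in \{t,t+1,t+2\}$ with $j \equiv n \pmod 3$ and require
\[
\begin{array}{ll}
  L_n=\{2j\} & \text{if } t=j-2,\\
  L_n \subseteq \{2j,2j+1\} & \text{if } t=j-1 \text{ or } t=j.
\end{array}
\]
For $H_n$, take $j \in \{t-1,t,t+1\}$ with $j \equiv n \pmod 3$ and require
\[
\begin{array}{ll}
  H_n=N_j-\{2j+6\} & \text{if } t=j-1,\\
  N_j-\{2j+1,2j+2\} \subseteq H_n \subseteq N_j & \text{if } t=j,\\
  H_n=N_j-\{2j+1\} & \text{if } t=j+1.
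\end{array}
\]
Each requirement amounts to a lower and an upper bound under inclusion, both
contained in $\{0,\ldots,2t+8\}$. These depend only on $t$ and on the \emph{sort} of
the variable, meaning its letter and its subscript modulo $3$. A \emph{$k$-row at
time $t$} is an assignment of finite sets to the variables which satisfies
\eqref{eq:zigzag} and the bounds at time $t$, and which has $3 \in L_1$ in case $t=1$.

\begin{lemma} \label{lem:signal}
Let $k \geq 2$.
\begin{enumerate}[\scshape (i)]
\item If $k$-rows at times $0,\ldots,k$ are given in which every variable is
  $\leq$-nondecreasing, then $2k+1 \in L_k$ at time $k$.
\item There is a recursive sequence of \emph{standard} $k$-rows at times
  $0,1,2,\ldots$ in which every variable is nonempty and $\leq$-nondecreasing, and in
  which $2t+1 \notin L_k$ at each time $t \neq k$.
\item Deleting $2k+1$ from $L_k$ in a $k$-row at time $k$ leaves a $k$-row at time $k$.
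\end{enumerate}
\end{lemma}

\begin{proof}
For part~(\textsc{i}), we show by induction on $n \leq k$ that $2n+1 \in L_n$ at time
$n$. For $n=1$ this is given. Suppose it holds for some $n<k$. Then $2n+1 \in H_n$ at
time $n$. If $2n+2$ were in $H_n$ as well, the value of $H_n$ would be $N_n$, which
exceeds its value at time $n+1$. So at time $n$ the digit $2n+2$ is missing from $H_n$
and hence from $L_{n+1}$. But $L_{n+1}=\{2n+2\}$ at time $n-1$, and
$L_{n+1} \subseteq \{2n+2,2n+3\}$ at times $n$ and $n+1$. Being nondecreasing,
$L_{n+1}$ contains $2n+3$ at time $n$ and therefore also at time $n+1$.

For part~(\textsc{ii}), take $j$ as in the respective bounds. Let $L_n=\{2n+1\}$ at
times $n-1$ and $n$, and $L_n=\{2j\}$ at all other times. The value of $H_n$ is
prescribed unless $t=j$. In that case let it be $N_j-\{2j+2\}$ if $j=n$, and
$N_j-\{2j+1\}$ otherwise. For $j \equiv n \pmod 3$ this gives the following values,
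where negative times are to be ignored.
\[
\begin{array}{c|c|ccc}
 & & t=j-1 & t=j & t=j+1 \\ \hline
 & L_n & \{2j\} & \{2j\} & \{2j+6\} \\
 j \neq n & H_n & N_j-\{2j+6\} & N_j-\{2j+1\} & N_j-\{2j+1\} \\
 & L_{n+1} & \{2j+2\} & \{2j+2\} & \{2j+2\} \\ \hline
 & L_n & \{2j+1\} & \{2j+1\} & \{2j+6\} \\
 j=n & H_n & N_j-\{2j+6\} & N_j-\{2j+2\} & N_j-\{2j+1\} \\
 & L_{n+1} & \{2j+2\} & \{2j+3\} & \{2j+3\}
\end{array}
\]
The table shows that $L_n \subseteq H_n \supseteq L_{n+1}$ at all times. The single
digit of $L_n$ never decreases. The three displayed values of $H_n$ are
nondecreasing, and the next one, $N_{j+3}-\{2j+12\}$, contains them all. Finally,
$L_1=\{3\}$ at time $1$, and the only odd digit which $L_k$ ever contains is $2k+1$.

Part~(\textsc{iii}) holds because $L_k$ has an empty lower bound at time $k$ and occurs
in \eqref{eq:zigzag} only as a subset.
\end{proof}

\noindent
A left-r.e.\ set can evade part~(\textsc{i}) by changing to the left of the place where
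the rows are written. It can do so only a bounded number of times, however, so it
suffices to repeat the experiment often enough.

\begin{thm} \label{thm:systems}
There are sixteen left-r.e.\ sets and a recursive sequence $\mc S_2,\mc S_3,\ldots$ of
finite systems of inclusions, between variables and these sixteen constants, such that
\[
  \{k : \mc S_k \text{ has a solution in the left-r.e.\ sets}\}
\]
is $\Sigma^0_3$-complete. The same systems are solvable when $\subseteq$ is replaced
by $\subseteq^*$.
\end{thm}

\begin{proof}
Fix a $\Sigma^0_3$-complete set $S \subseteq \{2,3,\ldots\}$. There are uniformly r.e.\
sets $G_{k,0} \subseteq G_{k,1} \subseteq \cdots$ such that $k \in S$ iff some
$G_{k,e}$ is infinite. Using a universal left-r.e.\ numbering, list effectively for
each $k$ all $(2k-1)$-tuples of left-r.e.\ sets together with their approximations.
We regard these tuples as assignments to the variables in \eqref{eq:zigzag}.

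\step{Blocks.}
Partition $\N$ recursively into consecutive finite intervals called \emph{blocks}, one
for each triple $(k,e,r)$ with $k \geq 2$. If the block for $(k,e,r)$ begins at $b$,
let $M=2k \cdot 2^b$. The block consists of two \emph{padding intervals} of length
$M(k+1)+2$ followed by $M$ \emph{cells} of length $2k+9$. The positions of a cell
represent the digits $2k+8,\ldots,1,0$ from left to right, so the lexicographic order
on a cell is the order $\leq$ on sets of digits. Let $P_0$ be the union of the first
padding intervals of all blocks, and $P_1$ the union of the second ones.

At each stage the block has a \emph{current cell} and a \emph{time} $t \leq k$;
initially these are its rightmost cell and $0$. The block is \emph{closed} while
exactly $r$ elements have been enumerated into $G_{k,e}$. For any $l \geq 2$, a
$(2l-1)$-tuple of sets \emph{fits} the block if its members agree with $P_1$ on the
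padding of the block, are empty on all cells other than the current one, and form an
$l$-row at time $t$ on the current cell.

The block \emph{advances} at stage $s$ if the stage $s$ approximation of the $e$-th
$(2k-1)$-tuple fits it and, in case $t=k$, the approximation of $L_k$ omits the digit
$2k+1$ of the current cell. If $t<k$, advancing increases $t$ by one. If $t=k$, the
current cell is \emph{finished}, the next cell to the left becomes current and the
time returns to $0$.

The block never runs out of cells. To see this, consider the $k+1$ stages at which it
advanced while some finished cell was current. At these stages each of the $2k-1$
approximations has the same pattern between $b$ and the start of that cell. If none of
them changed below $b$ in the meantime, their contents on the cell would be
nondecreasing, contrary to Lemma~\ref{lem:signal}(\textsc{i}). So each finished cell
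accounts for a separate change below $b$. A left-r.e.\ approximation changes fewer than
$2^b$ times below $b$, and hence fewer than $(2k-1)2^b$ cells are finished. It follows
that the \emph{state} of the block, consisting of its current cell, its time and whether
it is closed, changes at most $M(k+1)+2$ times.

\step{Constants.}
The states determine seven \emph{lower patterns} and seven \emph{upper patterns}, all
of them subsets of the union of the cells. For each of the six sorts, the lower and upper
patterns copy the bounds at the time of each block into its current cell and are empty
elsewhere. The seventh lower pattern consists of the digit $3$ in the current cell of
each block whose time is $1$. The seventh upper pattern contains all positions of all
cells, except for the digit $2k+1$ in the current cell of each closed block $(k,e,r)$
whose time is $k$.

Whenever the state of a block changes, enumerate one new element from each of its
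padding intervals into a set $Q$. For a lower pattern $D$ and an upper pattern $E$, let
\[
  D^- = D \cup (Q \cap P_1), \qquad E^+ = E \cup P_1 \cup (Q \cap P_0).
\]
Whenever one of these sets changes, its leftmost change is the addition of a padding
element. Their limits are therefore left-r.e. These fourteen limits, together with
$P_1$ and $\N-P_0$, are the constants.

The system $\mc S_k$ consists of \eqref{eq:zigzag} and the following inclusions. Every
variable $Y$ satisfies $P_1 \subseteq Y \subseteq \N-P_0$ and
$D^- \subseteq Y \subseteq E^+$ for the patterns $D,E$ of its sort. For the seventh
patterns $D,E$ we require $D^- \subseteq L_1$ and $L_k \subseteq E^+$. Thus a tuple
solves $\mc S_k$ iff, with respect to the final states,
\begin{enumerate}[(a)]
\item it fits every block, and
\item $L_k$ omits the digit $2l+1$ of the current cell in every closed block $(l,e,r)$
  whose time is $l$.
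\end{enumerate}

\step{Solutions.}
Suppose that $k \notin S$ and that the $e$-th tuple solves $\mc S_k$. Let
$r=|G_{k,e}|$. The block $(k,e,r)$ is closed in its final state. Once this state has
been reached and the approximations to the tuple have settled on the block, (a) and (b)
make the block advance again. This is a contradiction.

Suppose that $k \in S$. At each stage, let the variables agree with $P_1$ on the
padding. In the current cell of every block write the standard $k$-row at the time of
that block, and leave the other cells empty. These are left-r.e.\ approximations by
Lemma~\ref{lem:signal}(\textsc{ii}): within one cell the values do not decrease, and when
the current cell moves to the left it receives a nonempty value. The limit satisfies (a),
and it satisfies (b) for all $l \neq k$. Since almost all of the sets $G_{k,e}$ are
infinite, only finitely many blocks $(k,e,r)$ end up closed. Deleting the offending digits
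from $L_k$ in these blocks gives a left-r.e.\ solution by
Lemma~\ref{lem:signal}(\textsc{iii}).

Finally, parts (\textsc{ii}) and (\textsc{iii}) of the lemma show that (a) and (b) can be
met on any single block, whether or not $k \in S$. A solution with respect to
$\subseteq^*$ violates them on finitely many blocks only. It can thus be turned into an
exact solution by finitely many changes.
\end{proof}

\begin{cor} \label{cor:leftre}
Let $\beta$ be any map, effective or not, from $\N$ onto the left-r.e.\ sets. If
$\INC_\beta$ or $\{\pair{i,j} : \beta_i \subseteq^* \beta_j\}$ is r.e.\ in $X$, then
$K' \leq_\T X$. Consequently,
\begin{enumerate}[\scshape (i)]
\item $\INC_\alpha \equiv_\T K'$ for every universal left-r.e.\ numbering $\alpha$, and
  in particular $\INC_\alpha$ is not left-r.e.;
\item the left-r.e.\ sets under inclusion have an $X$-recursive isomorphic copy iff
  $K' \leq_\T X$.
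\end{enumerate}
\end{cor}

\begin{proof}
Given $\beta$-indices for the sixteen constants, $X$ can enumerate the solvable systems
$\mc S_k$ by searching for indices of a solution. So every $\Sigma^0_3$ set is r.e.\ in
$X$, including $K'$ and its complement. For the upper bounds, note that
$\alpha_i \subseteq \alpha_j$ is a universally quantified $K$-recursive condition, whence
$\INC_\alpha \leq_\T K'$. Restricting it to least indices gives a $K'$-recursive copy of
the ordering.
\end{proof}

\section{Things to which $\Omega$ is not indifferent}

\noindent
Following Figueira, Miller and Nies \cite{FMN09}, call a set $I$ \emph{indifferent} for a
Martin-L\"of random set $Z$ if every set agreeing with $Z$ outside $I$ is Martin-L\"of
random. Every low Martin-L\"of random set has an infinite co-r.e.\ indifferent set
\cite{FMN09,ST14}, and such sets are the tool with which Stephan and Teutsch make the
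random sets into themselves. For $\Omega$, they discuss the special case of co-r.e.\ sets
retraced by a recursive function \cite[Section~3]{ST14}. We treat all co-r.e.\ sets.

Recall that a Martin-L\"of random set avoids the intersection of any uniformly r.e.\
sequence of open classes of measure $O(2^{-k})$. It also passes every Solovay test, that
is, it extends only finitely many members of an r.e.\ set of strings $\sigma$ with
$\sum 2^{-|\sigma|}<\infty$; see \cite{DH10}.

The next lemma says that erasing bits at predictable positions destroys randomness. A
gambler who sees only the result cannot simply bet on these positions, as the predictions
may depend on the bits already erased. Instead we count the possible originals. This count
is an integer-valued martingale, a notion whose effective version was studied by Bienvenu,
Stephan and Teutsch \cite{BST12}. We use a quantitative form of the classical fact that
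such a martingale almost surely stops betting.

\begin{lemma} \label{lem:erase}
Let $Z$ be a set and $I$ an infinite set. If a partial-recursive function $\psi$ satisfies
$\psi(Z \restr n)=I(n)$ for all $n$, then $Z-I$ is not Martin-L\"of random.
\end{lemma}

\begin{proof}
A position $n<|\tau|$ of a binary string $\tau$ is \emph{selected} if $\psi(\tau \restr n)$
is defined and equals $1$. Let $\tau^\circ$ be $\tau$ with all selected bits replaced by $0$,
and note that $(\tau \restr n)^\circ=\tau^\circ \restr n$. Let $\mc U_k$ be the open class
generated by the strings $\tau^\circ$ such that $\psi$ is defined on all proper prefixes of
$\tau$ and $\tau$ has at least $4^k$ selected positions. These classes are uniformly r.e.\ and
each contains $Z-I$. It remains to bound their measure, for which no effectiveness is needed.

Let $M(\sigma)$ be the number of all strings $\tau$ with $\tau^\circ=\sigma$, and let
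$b(\sigma)$ be the number of those among them with $\psi(\tau)=1$. Then $M$ has value $1$ on
the empty string, and
\[
  M(\sigma 0)=M(\sigma)+b(\sigma), \qquad M(\sigma 1)=M(\sigma)-b(\sigma).
\]
So $M$ is a nonnegative integer-valued martingale which at most doubles in one step. Along
any $X \in \mc U_k$ it changes its value at least $4^k$ times.

Choose $X$ uniformly at random, and let $M_0,M_1,\ldots$ be the values of $M$ along $X$,
stopped as soon as they reach or exceed $2^k$. The probability of stopping is at most
$2^{-k}$. We have $0 \leq M_n \leq 2^{k+1}$ and $\mathbb E[M_n]=1$. As martingale increments
are orthogonal,
\[
  \mathbb E\Bigl[\sum_{m<n}(M_{m+1}-M_m)^2\Bigr] \leq \mathbb E[M_n^2] \leq 2^{k+1}
\]
for every $n$. If $X \in \mc U_k$ and the process never stops, then the sum of all squared
increments is at least $4^k$. By Markov's inequality this has probability at most
$2^{k+1}/4^k$. Hence the measure of $\mc U_k$ is at most $3 \cdot 2^{-k}$.
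\end{proof}

\begin{thm} \label{thm:omega}
If $Z$ is left-r.e.\ and Martin-L\"of random and $I$ is infinite and co-r.e., then $Z-I$ is
not Martin-L\"of random. In particular, $\Omega$ has no infinite co-r.e.\ indifferent set,
whichever universal machine is used to define it.
\end{thm}

\begin{proof}
We use the familiar way of computing r.e.\ sets from $\Omega$. Let $Z_s$ be a left-r.e.\
approximation to $Z$ and $I_s$ a decreasing recursive approximation to $I$. On a string
$\tau$ of length $n$, let $\psi$ search for the first $s$ with $Z_s \restr n=\tau$ and output
$I_s(n)$. Then $\psi$ is defined on every prefix of $Z$. If $\psi(Z \restr n) \neq I(n)$, then
$n$ leaves $I$ at a stage $t>s$, and $Z_t \restr n=Z \restr n$ because
$Z_s \leq_\lex Z_t \leq_\lex Z$. The strings $Z_t \restr n$ such that $n$ leaves $I$ at stage
$t$ form an r.e.\ set with at most one member of each length, and hence a Solovay test. So
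$\psi$ errs on only finitely many prefixes of $Z$. After these values are corrected,
Lemma~\ref{lem:erase} applies.
\end{proof}

\noindent
Theorem~\ref{thm:lower} does not exclude an inclusion problem whose degree is incomparable
with that of $K$, and Theorem~\ref{thm:omega} does not cover arbitrary $K$-recursive sets.
The following therefore remains open.

\begin{ques}
Does the inclusion problem of every universal r.e.\ numbering compute $K$? Can a left-r.e.\
Martin-L\"of random set have an infinite $K$-recursive indifferent set?
\end{ques}

\section*{Summaries}

\noindent
{\bf Inkluzivoj kiujn oni ne povas enumeri.}
En neniu numerado de \^ciuj rekursive enumereblaj aroj la inkluziva rilato estas rekursive
enumerebla. En \^ciu numerado de \^ciuj maldekstre rekursive enumereblaj aroj, tiu rilato
havas la saman Turing-gradon kiel $K'$. La intersekco de $\Omega$ kaj rekursive enumerebla
aro kun senfina komplemento neniam estas hazarda la\u{u} Martin-L\"of.

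\medskip
\noindent
{\bf Inklusionen, die man nicht aufz\"ahlen kann.}
In keiner Numerierung aller rekursiv aufz\"ahlbaren (r.a.) Mengen ist die Inklusion r.a. In
jeder Numerierung aller links-r.a.\ Mengen ist sie Turing-\"aquivalent zu $K'$. Der
Durchschnitt von $\Omega$ und einer r.a.\ Menge mit unendlichem Komplement ist nie
Martin-L\"of-zuf\"allig.

\end{document}
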